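# A short proof of the classification of invariant measures for the stochastic heat equation with weak noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joseph, Khoshnevisan, Kim and Mueller classified the annealed invariant measures of $\partial_t u=\Delta u+\sigma(u)\eta$ on $\mathbb R^d$ under a weak-noise condition. We prove their theorem, under the same hypotheses, by applying Banach's fixed point theorem on the whole time axis. The method also gives two stronger statements. Their measures are always spatially ergodic, contrary to one of their conjectures. Moreover, every invariant measure with bounded second moments is a mixture of them.

## 1. Statements

### 1.1 Setting

The setting is that of [JKKM]. The function $\sigma:\mathbb R\to\mathbb R$ is Lipschitz with constant $L$. The noise $\eta$ is centred Gaussian, with
$$
\mathrm E[\eta(\varphi)\eta(\psi)]=\int ds\iint\varphi(s,y)\,\psi(s,y+z)\,dy\,\Lambda(dz),\qquad \varphi,\psi\in C_c^\infty .
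$$
Here $\Lambda$ is a nonnegative tempered measure, and it is the Fourier transform $\int e^{-ix\cdot\xi}\mu(d\xi)$ of a symmetric nonnegative tempered measure $\mu$. We assume throughout the *weak-noise condition*
$$
\kappa:=\frac12\int\frac{\mu(d\xi)}{|\xi|^2}<\infty,\qquad q:=L\sqrt\kappa<1. \tag{WN}
$$

Let $p_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$ and $P_tv=p_t*v$. For fixed $s\in\mathbb R$ and $x\in\mathbb R^d$, scaling gives
$$
\|p_{t+s}(x-\cdot)-p_t\|_{L^1}=\|p_{1+s/t}(x/\sqrt t-\cdot)-p_1\|_{L^1}\to0\qquad(t\to\infty). \tag{1}
$$

Write $\|\cdot\|_2$ for the norm of $L^2(\Omega)$. Let $\mathbb U$ be the space of jointly measurable random fields $v$ on $\mathbb R^d$ with
$$
\|v\|:=\sup_x\|v(x)\|_2<\infty .
$$
For $u_0\in\mathbb U$ independent of $\eta$, the *solution from $u_0$* is the predictable field $u$, with $\|u(t)\|$ bounded on bounded time intervals, such that
$$
u(t,x)=P_tu_0(x)+\int_0^t\!\!\int p_{t-s}(x-y)\,\sigma(u(s,y))\,\eta(ds\,dy). \tag{2}
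$$
The law of $u_0\in\mathbb U$ is an *invariant measure* if the process $(u(t))_{t\ge0}$ is stationary. An invariant measure is *time-ergodic* if this process is ergodic. It is *annealed* if $\sup_x\operatorname{Var}P_tu_0(x)\to0$ as $t\to\infty$.

As in [JKKM], laws live on the Polish space $\mathbb S=\bigcap_nL^2(m_n)$, with metric
$$
d_{\mathbb S}(f,g)=\sum_{n\ge1}2^{-n}\frac{\|f-g\|_{L^2(m_n)}}{1+\|f-g\|_{L^2(m_n)}} .
$$
Here $(m_n)$ is a fixed sequence of probability measures that includes, among others, the rational point masses and $p_t(x)\,dx$ for rational $t>0$. So $h\mapsto P_th(0)$ is continuous on $\mathbb S$ for such $t$, and for $v,w\in\mathbb U$,
$$
\mathrm E\,d_{\mathbb S}(v,w)\le\sum_n2^{-n}\Big(\int\|v(x)-w(x)\|_2^2\,m_n(dx)\Big)^{1/2}\le\|v-w\|. \tag{3}
$$
Let $\rho(v,w)$ be the infimum of $\|v'-w'\|$ over couplings $(v',w')$ of $v$ and $w$. Convergence in $\rho$ implies convergence of finite-dimensional distributions and, by (3), weak convergence on $\mathbb S$.

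The proofs below apply whether "law" refers to $\mathbb S$ or to finite-dimensional distributions. In the first reading, the mean function of a law is defined only $m_n$-almost everywhere.

### 1.2 The theorem

**Theorem 1** ([JKKM, Theorem 4.3]). *For each $\theta\in\mathbb R$ there is a field $X_\theta\in\mathbb U$ with mean $\theta$ whose law $\nu_\theta$ has the following properties.*

- **(a)** *$\nu_\theta$ is invariant, annealed and time-ergodic. In fact it is mixing in time.*
- **(b)** *$X_\theta$ is strictly stationary in space.*
- **(c)** *Every annealed invariant measure has a constant mean $\theta$, and equals $\nu_\theta$.*
- **(d)** *The measures $\nu_\theta$, $\theta\in\mathbb R$, are carried by pairwise disjoint Borel sets.*
- **(e)** *If $u_0\in\mathbb U$ and $\|P_tu_0-\theta\|\to0$, for instance if $u_0\equiv\theta$, then $\rho(u(t),X_\theta)\to0$.*

In [JKKM], $\nu_\theta$ is constructed as the limit law of the solution from $u_0\equiv\theta$. Part (e) shows that this limit exists and that our measures are theirs.

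### 1.3 Previous work

The lattice analogue goes back to Shiga [S]. On $\mathbb R^d$, invariant measures were obtained by compactness by Tessitore and Zabczyk [TZ] and by Chen and Eisenberg [CE].

The shortest earlier construction that I know is the pullback of Gu and Li [GL]; see also [GHL, Theorem 2.10] and [COTX, Section 5]. One proves uniform moment bounds, shows that the solutions started at time $-T$ are Cauchy as $T\to\infty$, and then identifies the limit as a stationary solution.

H. Chen [C] runs the pullback on metric measure spaces when $\sigma(0)=0$. He also shows, by a contraction estimate, that a stationary solution adapted to the noise is determined by its mean. To my knowledge, the only earlier proof of all of Theorem 1 is that of [JKKM], whose time reversal is a form of the pullback.

### 1.4 What is new

The main contribution is the proof of Theorem 1 in Section 3. We define the stationary solution directly, as the unique solution of an equation on the whole time axis. Uniqueness makes it a shift-equivariant function of the noise, and the equation gives an exact formula for its spatial averages. These two observations replace most of the original argument.

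| In [JKKM] | Here |
|---|---|
| Moment bound, time reversal and Cauchy estimate (Lemma 2.3, Proposition 3.1) | Banach's theorem |
| Continuity in the initial data and invariance of the limit (Lemma 6.1, Proposition 3.3) | Splitting an integral at time $0$ |
| Two decorrelation lemmas (Lemmas 6.3, 6.4) | The one-line bound (11) |
| Resampling coupling for ergodicity (Section 6.2) | Time shifts of the noise are mixing |
| Asymptotic stability (Lemma 6.2) | Kept, and proved in Step 4 |

The ingredients are classical. Equations with infinite memory and their stationary solutions were studied for Lévy white noise by Chong [Ch]. The $\limsup$ argument in Step 4 is that of [JKKM, Lemma 6.2]; see also [COTX, Theorem 5.14]. No result from these papers is assumed. From stochastic analysis we use only the Walsh integral, its isometry and its Fubini theorem.

Section 4 proves the following supplement, which is not needed for Theorem 1.

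**Theorem 2.** *Assume only (WN).*

- **(i)** *Each $X_\theta$ is ergodic under spatial shifts.*
- **(ii)** *The invariant measures are exactly the mixtures $\int\nu_\theta\,\pi(d\theta)$, where $\pi$ is a probability measure on $\mathbb R$ with finite second moment. The measure $\pi$ is unique. The time-ergodic invariant measures are exactly the $\nu_\theta$.*

Part (i) was known for $q^2<2^{-(d+8)/2}$, by Malliavin calculus [JKKM, Theorem 10.1]. Conjecture 1 of [JKKM] says that this threshold is not optimal but that (WN) is not sufficient. Part (i) confirms the first assertion and disproves the second.

Part (ii) removes the word "annealed" from the classification of ergodic invariant measures. For fields with bounded second moments, it answers the question in [C] of whether there are other invariant measures.

## 2. The stochastic convolution

Enlarging the probability space, extend $\eta$ to all times $t\in\mathbb R$, independently of $u_0$. Let $\mathcal F_t$ be generated by $u_0$, the noise up to time $t$, and the null sets.

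We recall the standard facts about the Walsh integral [W, Chapter 2], [D]. For a predictable field $G$, put
$$
Q(G)=\int ds\iint\mathrm E[G(s,y)G(s,y+z)]\,dy\,\Lambda(dz).
$$

- If $Q(|G|)<\infty$, then $\int G\,d\eta$ is defined, has mean zero, and has second moment $Q(G)$.
- Let $(G_w)$ be a jointly measurable family of predictable fields with $\sup_wQ(|G_w|)<\infty$. Then averaging in $w$ against a probability measure commutes with the stochastic integral.

Both facts extend from bounded to unbounded time intervals by $L^2$ limits.

Let $\mathbb B$ be the Banach space of predictable fields $F$ on $\mathbb R\times\mathbb R^d$, up to modification, with norm $\|F\|_{\mathbb B}=\sup_t\|F(t)\|$. For $F\in\mathbb B$ define
$$
IF(t,x)=\int_{-\infty}^t\int p_{t-s}(x-y)\,F(s,y)\,\eta(ds\,dy).
$$
The routine checks that $\mathbb B$ is complete and that $IF$ has a predictable version are in the appendix. Put
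$$
k(r)=\iint p_r(y)\,p_r(y+z)\,dy\,\Lambda(dz)=\int p_{2r}\,d\Lambda=\int e^{-2r|\xi|^2}\mu(d\xi).
$$
Then
$$
\int_0^\infty k(r)\,dr=\kappa,\qquad\text{so}\qquad\varepsilon(t):=\Big(\int_t^\infty k(r)\,dr\Big)^{1/2}\to0\quad(t\to\infty). \tag{4}
$$
Since $\mathrm E|F(s,y)F(s,y+z)|\le\|F(s)\|^2$, the isometry gives
$$
\|IF(t)\|^2\le\int_0^\infty k(r)\,\|F(t-r)\|^2\,dr\le\kappa\,\|F\|_{\mathbb B}^2. \tag{5}
$$
Since $p_r*p_{t-s}=p_{t+r-s}$, the Fubini theorem gives
$$
P_r[IF(t)]=I(\mathbf 1_{(-\infty,t]}F)(t+r),\qquad r>0. \tag{6}
$$
Indicators of intervals always act on the time variable.

In particular, (6) shows that $u(t+\cdot)$ solves (2) from $u(t)$, driven by the noise after time $t$. This is the Markov property in the sense of [JKKM].

## 3. Proof of Theorem 1

### Step 1. One contraction

Let $H\in\mathbb B$ and let $J\subset\mathbb R$ be an interval. By (5), the map
$$
U\longmapsto H+I(\mathbf 1_J\,\sigma(U))
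$$
sends $\mathbb B$ to itself and has Lipschitz constant at most $q<1$. So it has a unique fixed point.

With $J=(0,\infty)$ and $H(t)=\mathbf 1_J(t)P_tu_0$, the fixed point is the solution $u$ of (2). (The same estimate on each interval $(0,T]$ gives uniqueness for (2).) Hence $\sup_t\|u(t)\|<\infty$.

With $J=\mathbb R$ and $H\equiv\theta$, we obtain a unique $Z=Z^\theta\in\mathbb B$ such that
$$
Z(t,x)=\theta+\int_{-\infty}^t\int p_{t-s}(x-y)\,\sigma(Z(s,y))\,\eta(ds\,dy). \tag{7}
$$
Define $X_\theta=Z(0)$. It has mean $\theta$.

### Step 2. Shift the noise

For $a\in\mathbb R\times\mathbb R^d$, let $\tau_a\eta=\eta(a+\cdot)$. It has the same law as $\eta$.

Equation (7) involves only the noise, so it can be solved on the canonical space of the noise. Thus $Z$ is adapted to the noise, and $Z(0,x)=\Phi(\eta,x)$ for a measurable function $\Phi$ that serves for every copy of $\eta$. A change of variables shows that $Z(a+\cdot)$ solves (7) with noise $\tau_a\eta$. By uniqueness, for all $t,y,x$,
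$$
Z(t,y+x)=\Phi(\tau_{(t,y)}\eta,\,x)\qquad\text{a.s.} \tag{8}
$$
So $Z$ is strictly stationary in space and time. This proves **(b)**.

For square-integrable functions $f,g$ of the noise,
$$
\mathrm E[f(\eta)\,g(\tau_{(t,0)}\eta)]\to\mathrm Ef(\eta)\,\mathrm Eg(\eta)\qquad(t\to\infty). \tag{9}
$$
Indeed, if $f$ and $g$ depend only on the noise in a bounded time interval, the two factors are independent for large $t$. Such functions are dense in $L^2$. By (8) and (9), the stationary process $(Z(t))$ is mixing, and hence ergodic.

### Step 3. Split the integral at time 0

By (6) and (7), for $t>0$,
$$
P_tX_\theta=\theta+I(\mathbf 1_{(-\infty,0]}\,\sigma(Z))(t). \tag{10}
$$
Subtracting (10) from (7) gives
$$
Z(t)=P_tX_\theta+I(\mathbf 1_{(0,\infty)}\,\sigma(Z))(t).
$$
Also, $X_\theta$ is independent of the noise after time $0$. So $(Z(t))_{t\ge0}$ is the solution from $X_\theta$. By Step 2, $\nu_\theta$ is invariant and mixing in time.

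Applying (5) to (10) gives
$$
\|P_tX_\theta-\theta\|\le\|\sigma(Z)\|_{\mathbb B}\;\varepsilon(t)\to0. \tag{11}
$$
So $\nu_\theta$ is annealed, which completes **(a)**.

Choose integers $t_j\uparrow\infty$ with $\sum_j\varepsilon(t_j)^2<\infty$. They do not depend on $\theta$. By (11), $\sum_j|P_{t_j}X_\theta(0)-\theta|^2$ has finite expectation. Hence $\nu_\theta$ is carried by the Borel set
$$
A_\theta=\{h\in\mathbb S:\ P_{t_j}h(0)\to\theta\}.
$$
These sets are pairwise disjoint. This proves **(d)**.

### Step 4. Compare with $Z$

Suppose that $\|P_tu_0-\theta\|\to0$. Drive $u$ and $Z$ by the same noise, and put $D(t)=\|u(t)-Z(t)\|$. By Step 1, $D$ is bounded. Both fields solve (2), so (5) gives
$$
D(t)\le\|P_tu_0-P_tX_\theta\|+L\Big(\int_0^tk(r)\,D(t-r)^2\,dr\Big)^{1/2}.
$$
The first term tends to $0$, by the hypothesis and (11). Since $k$ is integrable and $D$ is bounded, the reverse Fatou lemma gives $\limsup D\le q\limsup D$. Hence $D(t)\to0$. As $Z(t)$ has the law of $X_\theta$, this proves **(e)**.

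Finally, let $u_0$ have an annealed invariant law. Its mean $M(x)=\mathrm Eu_0(x)$ is bounded. Taking expectations in (2) gives $M=P_tM$ for all $t>0$, so $M$ is a constant $\theta$ by (1). The annealed property now says that $\|P_tu_0-\theta\|\to0$.

By (e), the law of $u(t)$ converges to $\nu_\theta$. This law does not depend on $t$, so it equals $\nu_\theta$. This proves **(c)**. $\qquad\blacksquare$

## 4. Proof of Theorem 2

### (i) Spatial ergodicity

By (8), it suffices to show that the noise is ergodic under spatial shifts.

The function $\Gamma=p_2*\Lambda$ is nonnegative. Its averages satisfy $\int p_{2t}(y)\Gamma(y)\,dy=k(t+1)\to0$, because $k$ is nonincreasing and integrable. So there are points $y_n$ with $\Gamma(y_n)\to0$. Put $\eta_n=\tau_{(0,y_n)}\eta$.

Every test function is bounded in absolute value by $C\,\mathbf 1_{\{|s|\le C\}}\,p_1(x)$ for some $C$. Since $\Lambda\ge0$, any two test functions $\varphi,\psi$ satisfy
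$$
|\operatorname{Cov}(\eta(\varphi),\eta_n(\psi))|\le C'\,\Gamma(y_n)\to0 .
$$
The noise is Gaussian, so
$$
\mathrm E[f(\eta)g(\eta_n)]\to\mathrm Ef(\eta)\,\mathrm Eg(\eta)
$$
for $f(\eta)=e^{i\eta(\varphi)}$ and $g(\eta)=e^{i\eta(\psi)}$. These exponentials span a dense subspace of $L^2$, so the limit holds for all square-integrable $f,g$.

If $f$ is real and almost surely invariant under each spatial shift, take $g=f$. This gives $\mathrm Ef^2=(\mathrm Ef)^2$, so $f$ is constant. $\qquad\blacksquare$

### (ii) All invariant measures

By (1), $P_tu_0$ is nearly constant on bounded sets when $t$ is large. We therefore repeat Step 4 with a random value of $\theta$. For a classification without spatial stationarity in a similar spirit, for branching systems, see [BCG].

**A random parameter.** Let $\Theta\in L^2(\Omega)$ be measurable with respect to $u_0$, and hence with respect to every $\mathcal F_t$. Step 1 with $H\equiv\Theta$ gives a unique solution $Z^\Theta$ of (7) with $\Theta$ in place of $\theta$. The contraction estimate yields
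$$
\|Z^\Theta-Z^{\Theta'}\|_{\mathbb B}\le(1-q)^{-1}\|\Theta-\Theta'\|_2. \tag{12}
$$
Let $g$ be bounded and Lipschitz on $\mathbb S$. By (3) and (12), the function $\bar g(\theta)=\int g\,d\nu_\theta$ is bounded and Lipschitz on $\mathbb R$. We claim that $Z^\Theta$ is stationary and that
$$
\mathrm E\,g(Z^\Theta(t))=\mathrm E\,\bar g(\Theta). \tag{13}
$$
If $\Theta$ takes finitely many values, uniqueness gives $Z^\Theta=\sum_\theta\mathbf 1_{\{\Theta=\theta\}}Z^\theta$. The claim then follows because $\Theta$ is independent of $\eta$. The general case follows by approximation, using (12).

Identity (10) also holds with $\Theta$ in place of $\theta$, so $Z^\Theta$ is the solution from $Z^\Theta(0)$. Taking $u_0\equiv\Theta$ with law $\pi$, we see that $\int\nu_\theta\,\pi(d\theta)$ is invariant whenever $\pi$ has a finite second moment.

**Every invariant measure is a mixture.** Let $u_0\in\mathbb U$ and put $\Theta_n=P_nu_0(0)$. Then $\|\Theta_n\|_2\le\|u_0\|$, so the fields $Z^{\Theta_n}$ are bounded in $\mathbb B$ by (12). Define
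$$
\delta_n(t,x)=\|u(n+t,x)-Z^{\Theta_n}(n+t,x)\|_2\qquad\text{for }t>-n,
$$
and $\delta_n(t,x)=0$ otherwise. These functions are uniformly bounded.

Subtract the equations for $u$ and $Z^{\Theta_n}$, split the integral at time $0$, and use the isometry. For $t>-n$, with $C$ independent of $n$, we get
$$
\begin{aligned}
\delta_n(t,x)\le{}&\|u_0\|\,\|p_{n+t}(x-\cdot)-p_n\|_{L^1}+C\,\varepsilon(n+t)\\
&+L\Big(\int_{-\infty}^tds\iint p_{t-s}(x-y)\,p_{t-s}(x-y-z)\,\delta_n(s,y)\,\delta_n(s,y+z)\,dy\,\Lambda(dz)\Big)^{1/2}.
\end{aligned}
$$
Fix $(t,x)$ and let $n\to\infty$. The first two terms tend to $0$ by (1) and (4). In the last term, the product of the $\delta_n$ is integrated against a fixed measure of total mass $\kappa$. By the reverse Fatou lemma, the finite number
$$
K=\sup_{t,x}\,\limsup_{n\to\infty}\delta_n(t,x)
$$
satisfies $K\le qK$. Hence $K=0$.

In particular, $\delta_n(0,x)\to0$ boundedly for every $x$. By the first inequality in (3) and dominated convergence, $\mathrm E\,d_{\mathbb S}(u(n),Z^{\Theta_n}(n))\to0$. With (13), this gives
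$$
\mathrm E\,g(u(n))-\mathrm E\,\bar g(\Theta_n)\to0 \tag{14}
$$
for every bounded Lipschitz $g$.

Now suppose that the law $\nu$ of $u_0$ is invariant. Since $(\Theta_n)$ is bounded in $L^2$, a subsequence converges in law to some $\pi$ with finite second moment. Then (14) gives $\int g\,d\nu=\int\bar g\,d\pi$ for every bounded Lipschitz $g$. That is, $\nu=\int\nu_\theta\,\pi(d\theta)$.

**Uniqueness of $\pi$.** Let $\vartheta(h)=\lim_jP_{t_j}h(0)$, with $(t_j)$ as in Step 3. This limit equals $\theta$ for $\nu_\theta$-almost every $h$. So it exists $\nu$-almost surely, and $\pi$ is its law under $\nu$.

**The ergodic case.** Fix $t>0$. By (2) and (6),
$$
P_r[u(t)]=P_{r+t}u_0+I(\mathbf 1_{(0,t]}\,\sigma(u))(t+r).
$$
Hence, by (1), (4) and (5),
$$
\|P_r[u(t)]-P_ru_0\|\le\|u_0\|\,\|p_{r+t}-p_r\|_{L^1}+C\,\varepsilon(r)\to0\qquad(r\to\infty).
$$
Both $u(t)$ and $u_0$ have law $\nu$. Taking $r=t_j$ therefore shows that $\vartheta(u(t))=\vartheta(u_0)$ almost surely.

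If $\nu$ is time-ergodic, this conserved quantity is constant. Then $\pi$ is a point mass and $\nu=\nu_\theta$ for some $\theta$. The converse is Theorem 1(a). $\qquad\blacksquare$

## Appendix. Measurability

**Completeness of $\mathbb B$.** If $\sum_n\|F_{n+1}-F_n\|_{\mathbb B}<\infty$, then each sequence $F_n(t,x)$ converges almost surely. The convergence also holds in $L^2$, uniformly in $(t,x)$. The pointwise limit, set to $0$ where it does not exist, is predictable.

**Predictable versions.** An adapted, $L^2$-continuous field has a predictable version. Indeed, on each compact cube it is a uniform $L^2$ limit of step fields sampled at left time endpoints. These are predictable, so the preceding paragraph applies.

The field $P_tu_0(x)$ is $L^2$-continuous on $t>0$, because $(t,x)\mapsto p_t(x-\cdot)$ is continuous in $L^1$.

To see that $IF$ is $L^2$-continuous, fix $(t,x)$ and $\delta>0$, and let $|t'-t|\le\delta/2$ and $|x'-x|\le1$. By (5), the times $s>t-\delta$ contribute at most $\|F\|_{\mathbb B}(\int_0^{2\delta}k)^{1/2}$, in $L^2$ norm, to each of $IF(t,x)$ and $IF(t',x')$. For $s\le t-\delta$ we have
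$$
p_{t'-s}(x'-y)\le2^de^{1/(2\delta)}\,p_{2(t-s)}(x-y).
$$
By the isometry and dominated convergence, the contribution of these earlier times is $L^2$-continuous at $(t,x)$. Now let $\delta\downarrow0$.
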